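\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\df}[1]{\textbf{#1}}

\title{A short proof of finiteness for crystallographic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crystallographic arrangements are simplicial arrangements defined by roots which have integral coordinates at every chamber. In a fixed rank greater than two, the irreducible ones fall into finitely many equivalence classes. This follows from the computer-assisted classification by Cuntz and Heckenberger, and Cuntz later proved it by hand. We give a short proof directly from the definition. A count of directions in a lattice polygon replaces the case analysis of the earlier argument.
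\end{abstract}

\maketitle

\section{Introduction}

A real hyperplane arrangement is simplicial if each of its chambers is a simplicial cone. Such arrangements go back to Melchior \cite{Mel41}; many examples are collected in Gr\"unbaum's catalogue \cite{Gru09}. The crystallographic ones, introduced in \cite{Cun11}, share with Weyl arrangements the property that every root is an integral combination of the simple roots of every chamber.

Cuntz and Heckenberger classified them in the language of finite Weyl groupoids. In rank two there are infinitely many, described by triangulations of polygons \cite{CH11}. In higher rank the classification \cite{CH12,CH15} rests on large computer enumerations. It has the following consequence, for which Cuntz \cite{Cun19} found a proof without a computer.

\begin{theor}[Theorem \ref{mainthm}; cf.\ {\cite[Thm.\ 1.2]{Cun19}}]\label{mainth}
For each $r>2$, the irreducible crystallographic arrangements of rank $r$ fall into finitely many equivalence classes.
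\end{theor}

The main difficulty is to bound the number of roots in a plane. In \cite{Cun19} this takes several steps. The classification in rank two, a lemma on the sum of three simple roots, and a case analysis of the Cartan entries around a localization produce a root $k\alpha_1+2\alpha_2+\alpha_3$ with $k\le 4$. This root yields the lower bound $-7$ for Cartan entries, first obtained in \cite{CH12}, which in turn limits the number of roots in a plane. The conclusion also uses the theorem, quoted from \cite{CH12}, that a positive root which is not simple is a sum of two positive roots.

The present proof needs none of these results. Suppose that a plane $E$ contains $2n$ roots. Then the roots in a suitable translate of $E$ span a polygon with at least $n$ vertices. By taking midpoints of vertices we find quadratically many directions, each of which must be the direction of a root in $E$. There are only $2n$ such roots, so $n$ is bounded. The argument works in all ranks $r>2$ at once, without a reduction to rank three. It gives $n\le 1040$, which is weaker than the bound $128$ of \cite[Thm.\ 5.4]{Cun19}, but the value of the constant plays no role in Theorem \ref{mainth}.

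The new step is this count (Theorem \ref{planebound}). Its device of adding points on consecutive rays is borrowed from Solymosi's work on the sum-product problem \cite{Sol09}. The other ingredients are essentially known, and we give short direct proofs of all of them. Lemma \ref{string} is a version of \cite[Lem.\ 3.4]{CH12}. The polygon and the lower bound for its number of vertices appear in rank three in \cite[Prop.\ 4.15]{Cun19}; see also \cite[Sect.\ 2.3]{PT24} for the dual statement on simplicial line arrangements. The idea of looking for congruent roots, first in the polygon and then in the whole lattice, is also taken from \cite{Cun19}.

Section \ref{sec:cryarr} fixes the notation. In Section \ref{sec:local} we study localizations and construct the polygon, and in Section \ref{sec:bounds} we derive the bounds and Theorem \ref{mainth}.

\section{Crystallographic arrangements}\label{sec:cryarr}

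Let $\Ac$ be a finite set of linear hyperplanes in $V=\RR^r$. Its \df{chambers} are the connected components of the complement of their union. We call $\Ac$ \df{simplicial} if each chamber is the set of positive linear combinations of some basis of $V$. Angle brackets denote the real span.

\begin{defin}[cf.\ {\cite[Def.\ 2.3]{Cun11}}]
Let $\Ac$ be simplicial, and let $\RS\subseteq V^*$ consist of one pair $\pm\alpha$ of defining linear forms for each hyperplane of $\Ac$. The elements of $\RS$ are the \df{roots}. The \df{simple roots} of a chamber $K$ are the $r$ roots which are positive on $K$ and whose kernels are the walls of $K$; they form a basis $B^K$ of $V^*$. The triple $(\Ac,V,\RS)$ is a \df{crystallographic arrangement} of \df{rank} $r$ if
\[ \RS\subseteq \sum_{\alpha\in B^K}\ZZ\alpha \qquad\text{for every chamber } K. \]
Two such arrangements are \df{equivalent} if a linear automorphism of $V^*$ maps one set of roots onto the other. The arrangement is \df{reducible} if it is a non-trivial product, that is, if $\RS\subseteq E_1\cup E_2$ for a decomposition $V^*=E_1\oplus E_2$ with $E_1,E_2\ne0$. Otherwise it is \df{irreducible}.
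\end{defin}

From now on, $(\Ac,V,\RS)$ is a crystallographic arrangement and $\Lambda:=\sum_{\alpha\in\RS}\ZZ\alpha$ is its \df{root lattice}. Every $B^K$ is a $\ZZ$-basis of $\Lambda$. Since a root does not vanish anywhere on $K$, it cannot have coordinates of both signs:
\begin{equation}\label{sign}
\RS\subseteq \sum_{\alpha\in B^K}\NN_0\alpha \;\cup\; -\sum_{\alpha\in B^K}\NN_0\alpha .
\end{equation}
Every root $\alpha$ is simple for some chamber: take a point of $\ker\alpha$ lying on no other hyperplane and move it slightly to the positive side. In particular, roots are primitive vectors of $\Lambda$.

\section{Localizations}\label{sec:local}

\subsection{Localizations and simple roots}

\begin{defin}
Let $E\le V^*$ be spanned by roots, and let $X\le V$ be the common kernel of its elements, so that $E=(V/X)^*$. The \df{localization} at $E$ is the arrangement in $V/X$ defined by $\RS\cap E$. A point $y\in X$ is \df{generic} if no root outside $E$ vanishes at $y$. A \df{chamber at $y$} is a chamber of $\Ac$ whose closure contains $y$.
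\end{defin}

Fix a generic $y\in X$. On a chamber at $y$, each root outside $E$ has the same sign as at $y$, so the chamber is determined by the signs of the roots in $E$. Conversely, if no root in $E$ vanishes at $x\in V$, then $y+\varepsilon x$ lies in a chamber at $y$ for small $\varepsilon>0$. Thus the chambers at $y$ correspond bijectively to the chambers of the localization.

\begin{lemma}[cf.\ {\cite[Sect.\ 2]{CH12}}]\label{local}
Let $K$ be a chamber at $y$.
\begin{enumerate}
\item The localization is crystallographic with root lattice $\Lambda\cap E$, and $B^K\cap E$ is the set of simple roots of its chamber corresponding to $K$.
\item The set of cosets $\{\alpha+E\mid \alpha\in B^K\setminus E\}$ is the same for all chambers $K$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $B^K\cap E$ vanish at $y$, and the other elements of $B^K$ are positive at $y$. By \eqref{sign}, every root in $E$ is therefore a combination of $B^K\cap E$, with integral coefficients of one sign. Hence $B^K\cap E$ spans $E$ and is a $\ZZ$-basis of $\Lambda\cap E$, and the simplicial cone in $V/X$ on which its elements are positive is the chamber corresponding to $K$.

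(2) Consider the additive monoid in $V^*/E$ generated by all $\alpha+E$ with $\alpha\in\RS$ and $\alpha(y)>0$. It does not depend on $K$. The given cosets are linearly independent and generate this monoid by \eqref{sign}, so they are exactly its indecomposable elements.
\end{proof}

\begin{corol}\label{cross}
Let $K$ be any chamber, $\alpha\in B^K$, and $K'$ the chamber adjacent to $K$ along $\ker\alpha$. Then there are $c_\beta\in\NN_0$ such that
\[ B^{K'}=\{-\alpha\}\cup\{\beta+c_\beta\alpha\mid \beta\in B^K\setminus\{\alpha\}\}. \]
\end{corol}

\begin{proof}
Apply Lemma \ref{local} to $E=\langle\alpha\rangle$ and a point $y$ in the relative interior of the common facet. The coefficients $c_\beta$ lie in $\NN_0$ by \eqref{sign}.
\end{proof}

\subsection{Rank two}

\begin{lemma}[cf.\ {\cite[Lem.\ 3.4]{CH12}, \cite[Lem.\ 4.16]{Cun19}}]\label{string}
Let $E\le V^*$ be a plane and $\{\gamma,\beta\}$ a $\ZZ$-basis of $\Lambda\cap E$. If $\gamma$ and $\gamma+k\beta$ are roots for some $k\ge2$, then so are $\beta$ and $\gamma+j\beta$ for $j=0,\ldots,k$.
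\end{lemma}

\begin{proof}
Let $\eta,\zeta$ be neighbours in the cyclic order of the roots in $E$. A line through the origin passing between them bounds a half plane whose two outermost roots are $\eta$ and $-\zeta$. These are the simple roots of a chamber of the localization, so $\{\eta,\zeta\}$ is a $\ZZ$-basis of $\Lambda\cap E$ by Lemma \ref{local}.

The cone spanned by two linearly independent roots $\delta,\delta'\in E$ is a union of cones spanned by neighbours. Hence every lattice point $\lambda$ in this cone is a sum of roots lying in this cone. If some linear map $f:\Lambda\cap E\to\ZZ$ satisfies $f(\delta),f(\delta')>0$ and $f(\lambda)=1$, then the sum has only one term, and $\lambda$ is a root. Apply this with $\delta'=\gamma+k\beta$ and each of the choices
\begin{align*}
\delta&=\gamma, & \lambda&=\gamma+j\beta, & f(a\gamma+b\beta)&=a;\\
\delta&=-\gamma, & \lambda&=\beta, & f(a\gamma+b\beta)&=b-a.
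\end{align*}
In the second case, $f(\delta')=k-1$ is positive because $k\ge2$.
\end{proof}

\subsection{The polygon of a localization}

Irreducibility and the assumption $r>2$ enter the proof of the main theorem only through the next proposition. A segment counts as a polygon with two vertices.

\begin{propo}[cf.\ {\cite[Prop.\ 4.15]{Cun19}}]\label{polygon}
Let $(\Ac,V,\RS)$ be irreducible of rank $r>2$, and let $E$ be a plane spanned by roots, with $|\RS\cap E|=2n$. Then $E$ has a coset $C$ such that $S:=\RS\cap C$ has the following properties.
\begin{enumerate}
\item If $\gamma,\delta\in S$ and $0\ne\delta-\gamma\in2\Lambda$, then $\frac12(\gamma+\delta)\in S$, and $\delta-\gamma$ is a positive multiple of a root in $E$.
\item The convex hull of $S$ has at least $n$ vertices.
\end{enumerate}
\end{propo}

\begin{proof}
The localization at $E$ cuts the plane $V/X$ into $2n$ sectors. Let $K_1,\ldots,K_{2n}$ be the corresponding chambers at a generic $y\in X$, in cyclic order and with indices modulo $2n$. By Lemma \ref{local}, there are $r-2$ cosets of $E$ such that every $K_i$ has one simple root in each of them, and two further simple roots in $E$.

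Suppose that each of these cosets contains only one root. As $K_1$ and $K_{n+1}$ correspond to opposite sectors, we may then write
\[ B^{K_1}=\{\alpha_1,\alpha_2,\alpha_3,\ldots,\alpha_r\},\qquad
B^{K_{n+1}}=\{-\alpha_1,-\alpha_2,\alpha_3,\ldots,\alpha_r\}. \]
By \eqref{sign} for both chambers, every root lies in $\langle\alpha_1,\alpha_2\rangle$ or in $\langle\alpha_3,\ldots,\alpha_r\rangle$, contrary to irreducibility. So one of the cosets contains at least two roots. Call it $C$, and let $\gamma_i$ be the simple root of $K_i$ in $C$.

(1) Write $\delta-\gamma=k\beta$ with $\beta\in\Lambda\cap E$ primitive and $k>0$; then $k$ is even. In the basis $B^{K_1}$, the $\gamma_1$-coordinate of $\gamma$ is $1$ and that of $\beta$ is $0$. Hence $\{\gamma,\beta\}$ is a $\ZZ$-basis of $\Lambda\cap\langle\gamma,\beta\rangle$, and Lemma \ref{string} gives both assertions.

(2) Fix $i$, and let $\alpha,\alpha'$ be the simple roots of $K_i$ in $E$. By \eqref{sign},
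\begin{equation}\label{corner}
S\subseteq\gamma_i+\NN_0\alpha+\NN_0\alpha'.
\end{equation}
Thus $\gamma_i$ is a vertex of the convex hull of $S$, and it is the only $\gamma\in S$ for which the $i$-th sector meets the convex cone
\[ \{x\in V/X\mid (\delta-\gamma)(x)>0 \text{ for all } \delta\in S\setminus\{\gamma\}\}. \]
In particular, the indices giving the same vertex are cyclically consecutive. It suffices to show that $\gamma_{i-1},\gamma_i,\gamma_{i+1}$ are not all equal, since then each vertex occurs at most twice among $\gamma_1,\ldots,\gamma_{2n}$.

By Corollary \ref{cross}, the simple roots of the chamber adjacent to $K_i$ along $\ker\gamma_i$ include $-\gamma_i$, $\alpha+c\gamma_i$ and $\alpha'+c'\gamma_i$ for some $c,c'\in\NN_0$. If $c=c'=0$, then by \eqref{corner} an element of $S\setminus\{\gamma_i\}$ has coordinates of both signs at that chamber, which is impossible. So we may assume $c>0$. Now \eqref{sign}, applied to the root $\alpha+c\gamma_i$, shows that $-\alpha$ and $\gamma_i$ are never simple for the same chamber. But $-\alpha$ is simple for $K_{i-1}$ or $K_{i+1}$, so $\gamma_{i-1}\ne\gamma_i$ or $\gamma_{i+1}\ne\gamma_i$.
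\end{proof}

\begin{examp}
In type $B_3$, with roots $\pm e_i$ and $\pm e_i\pm e_j$, the plane $E=\langle e_1,e_2\rangle$ has $n=4$. The set $S=\{e_3,\,e_3\pm e_1,\,e_3\pm e_2\}$ consists of the vertices and the centre of a square.
\end{examp}

\section{Bounds}\label{sec:bounds}

We first show that the two properties in Proposition \ref{polygon} are incompatible when $n$ is large.

\begin{theor}\label{planebound}
In an irreducible crystallographic arrangement of rank $r>2$, every localization of rank two has at most $1040$ hyperplanes.
\end{theor}

\begin{proof}
Let $E$, $n$ and $S$ be as in Proposition \ref{polygon}. The set $S$ lies in a coset of $\Lambda\cap E\cong\ZZ^2$, so it meets at most $16$ classes modulo $4\Lambda$. Hence there is a set $P$ of $k\ge n/16$ vertices of its convex hull which are all congruent modulo $4\Lambda$. We show that $k\le65$, and may assume $k\ge3$. Put
\[ D:=\{p-q\mid p,q\in P,\ p\ne q\}\subseteq E\cap4\Lambda. \]

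\emph{The set $D$ has at least $k(k-1)/2$ elements.}
We check that no $d\in D$ arises from three pairs $(q_i+d,q_i)$, $i=1,2,3$. Since no three vertices are collinear, the segments $[q_i,q_i+d]$ would lie on three different parallel lines, say with the second in the middle. The middle line meets the convex hull of $S$ exactly in $[q_2,q_2+d]$, because both endpoints are vertices. It meets the parallelogram spanned by the other two segments in a segment of the same length. These two intersections therefore coincide. But then $q_2$ lies between $q_1$ and $q_3$ and is not a vertex.

\emph{The non-zero sums of two elements of $D$ meet at least $|D|$ rays from the origin.}
Since $D=-D$ and $D$ spans $E$, the rays through the points of $D$ cut $E$ into sectors of angle less than $\pi$. Mark one point of $D$ on each of these rays. For $d\in D$, let $d'$ be the marked point on the next ray in counterclockwise order. Then $d+d'$ lies in the open sector between $d$ and $d'$. Points $d$ on different rays give different sectors. Different points $d$ on the same ray have the same $d'$, and so give sums with different directions. Thus the vectors $d+d'$, $d\in D$, lie on $|D|$ different rays.

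\emph{Each of these rays contains a root.}
Write $d=p-q$ and $d'=p'-q'$ with $p,q,p',q'\in P$. By Proposition \ref{polygon}\,(1), the midpoints
\[ \gamma:=\tfrac12(q+q'),\qquad \delta:=\tfrac12(p+p') \]
belong to $S$. Their difference $\delta-\gamma=\frac12(d+d')$ is a non-zero element of $2\Lambda$. By Proposition \ref{polygon}\,(1) again, it is a positive multiple of a root in $E$.

Altogether,
\[ \frac{k(k-1)}2\le|D|\le|\RS\cap E|=2n\le32k. \]
Hence $k\le65$ and $n\le16k\le1040$.
\end{proof}

The next lemma turns a bound on the number of roots into a bound on their coordinates. We will use it in rank two and in rank $r$.

\begin{lemma}\label{coord}
Let $(\Ac,V,\RS)$ be a crystallographic arrangement of rank at least two whose localizations of rank two have at most $N$ hyperplanes, and let $K$ be a chamber. Then all coordinates of roots with respect to $B^K$ have absolute value less than $N^{|\Ac|}$.
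\end{lemma}

\begin{proof}
In Corollary \ref{cross}, the vectors $\alpha,\beta,\beta+\alpha,\ldots,\beta+c_\beta\alpha$ are roots (by Lemma \ref{string} if $c_\beta\ge2$). They lie in a plane and no two are proportional, so $c_\beta\le N-2$. Take all coordinates with respect to the fixed basis $B^K$. Passing from any chamber to an adjacent one then multiplies the largest absolute value of a coordinate of a simple root by at most $N-1$. Along a generic line segment, any chamber is reached from $K$ in at most $|\Ac|$ such steps. The claim follows because every root is simple for some chamber.
\end{proof}

We conclude with the pigeonhole argument of \cite[Thm.\ 5.8]{Cun19}.

\begin{theor}\label{mainthm}
For each $r>2$, the irreducible crystallographic arrangements of rank $r$ fall into finitely many equivalence classes.
\end{theor}

\begin{proof}
Let $(\Ac,V,\RS)$ be such an arrangement, and put $N:=1040$ and $m:=N^N$. Suppose that two distinct roots $\alpha,\beta$ are congruent modulo $m\Lambda$. Then $\beta\ne-\alpha$ since $\alpha$ is primitive, so $E:=\langle\alpha,\beta\rangle$ is a plane. Choose a chamber of the localization at $E$ for which $\alpha$ is simple, and let $\alpha'$ be its other simple root. As $\{\alpha,\alpha'\}$ is a $\ZZ$-basis of $\Lambda\cap E$, the $\alpha'$-coordinate of $\beta$ is a non-zero multiple of $m$. But the localization has at most $N$ hyperplanes by Theorem \ref{planebound}, so this coordinate has absolute value less than $m$ by Lemma \ref{coord}, a contradiction.

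Hence $|\Ac|\le|\RS|\le|\Lambda/m\Lambda|=m^r$. Now apply Lemma \ref{coord} to $(\Ac,V,\RS)$ itself. Coordinates with respect to any $B^K$ identify $\RS$ with a subset of the finite set
\[ \{(a_1,\ldots,a_r)\in\ZZ^r\mid |a_i|<N^{m^r}\text{ for all } i\}, \]
which depends only on $r$. Two arrangements which give the same subset are equivalent.
\end{proof}

\end{document}
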